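\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{{\varepsilon}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\px}{\partial_\xi}

\begin{document}

\title[A Lyapunov function for the stochastic Burgers equation]{Exponential integrability for the stochastic Burgers equation with rough noise by a Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic Burgers equation on $(0,1)$ with Dirichlet boundary conditions and noise $(-\Delta)^\gamma\dd W_t$, $\gamma\in[0,1/4)$. We give a short proof of the estimate
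\[
\E\Big[\exp\Big(\lambda\sup_{t\in[0,T]}\|X^x_t\|_{L^2}^2\Big)\Big]\le \exp\big(\lambda\|x\|_{L^2}^2+C_{\gamma,T}\big)
\]
of De Vecchi, Jan\'ak and Priola, and of its fixed-time version, for all $\lambda\in[0,1/4]$. The existing proofs rest on the Bou\'e-Dupuis formula. Ours applies the finite-dimensional It\^o formula to an explicit function which differs from $\|x\|_{L^2}^2$ by at most $1/16$. We also show that a gradient estimate stated together with these two bounds fails in its original form, and we prove a corrected version.
\end{abstract}

\maketitle

\noindent{\small{\it Keywords:} Stochastic Burgers equation; rough noise; exponential moments; Lyapunov function.}

\section{Introduction}

Let $\Lambda=(0,1)$ and let $H=L^2(\Lambda)$, with norm $\|\cdot\|$. This paper deals with the equation
\begin{equation}\label{eq:Burgers}
\begin{cases}
\dd X_t=\Delta X_t\,\dd t+\frac12\px(X_t^2)\,\dd t+(-\Delta)^\gamma\,\dd W_t,\\
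X_0=x\in H,\qquad X_t|_{\partial\Lambda}=0,
\end{cases}
\end{equation}
where $W$ is a cylindrical Wiener process on $H$ and $\gamma\in[0,1/4)$. For well-posedness we refer to \cite{DPDT,G} when $\gamma=0$, and to \cite{DJP,LS} in general.

Our aim is an elementary proof of the main result of De Vecchi, Jan\'ak and Priola \cite[Theorem 3.12]{DJP}: for small $\lambda>0$, some $\delta_1>0$ and all $t\in[0,T]$,
\begin{equation}\label{eq:intro}
\E\, e^{\lambda\sup_{s\le T}\|X_s\|^2}\le e^{\lambda\|x\|^2+C_{\gamma,T}},\qquad
\E\, e^{\lambda\|X_t\|^2}\le e^{\lambda e^{-\delta_1t}\|x\|^2+C_{\gamma,T}}.
\end{equation}
Theorem \ref{thm:main} gives \eqref{eq:intro} with $\delta_1=1$ and every $\lambda\in[0,1/4]$, whatever $\gamma$ and $T$ are.

For trace class noise, bounds like \eqref{eq:intro} come from the It\^o formula for $\|X_t\|^2$; see \cite[Chapter 5]{DP}. For \eqref{eq:Burgers} the It\^o correction is infinite. Da Prato and Debussche \cite{DPD} obtained polynomial moments for $\gamma=0$ by subtracting from $X$ an Ornstein-Uhlenbeck process $z_\alpha$ with a large random damping $\alpha$. The proof in \cite{DJP} joins this device to the Bou\'e-Dupuis formula \cite{BD}. It needs a version of $z_\alpha$ which is continuous in $\alpha$, factorization estimates uniform in $\alpha$, a-priori bounds for controlled Galerkin equations, and the convergence of the Galerkin scheme. Independently, Bai, Feng and Zhao \cite{BFZ} derived Gaussian tails for this equation from an abstract criterion, again based on the Bou\'e-Dupuis formula and on bounds for controlled solutions.

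We use none of these tools. The trace class argument works for \eqref{eq:Burgers} as soon as the energy $\sum_kx_k^2$, written in the sine basis, is replaced by
\begin{equation}\label{eq:V}
V(x)=\sum_{k\ge1}\big(x_k^{2m}+b_k^{2m}\big)^{1/m}.
\end{equation}
Here $m$ is a large integer and $b_k$ is a multiple of $k^{\gamma-3/4}$. The sequence $(b_k)$ is square summable, but it decays more slowly than the typical size $k^{2\gamma-1}$ of the $k$-th mode. The $k$-th term of $V$ is almost flat for $|x_k|\ll b_k$, so modes of typical size give a summable It\^o correction. For larger modes the correction is absorbed by the viscosity. Moreover, $\frac12\nabla V(x)$ is within distance $1/4$ of $x$ in $H$, so enough of the cancellation $\int x^2\px x=0$ survives. The only regularity of the solution that we need is the continuity of its paths in $H$.

The martingale part of the proof is the classical one. Estimating the nonlinearity by writing the solution as a regular function plus a small one is the idea of \cite{DPDT,DPD}. A frequency splitting which depends on the solution appears in \cite{HR}, and the map $\frac12\nabla V$ is a smooth form of the coefficient thresholding used in statistics \cite{DJ}. We have not found the Lyapunov function \eqref{eq:V} in the literature.

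Besides \eqref{eq:intro}, Theorem 3.12 of \cite{DJP} contains a third assertion. It is an exponential bound on $\int_0^T\|\px(X_t-z_{\alpha_0}(t))\|^2\dd t$, uniform over the Galerkin approximations, for certain random dampings $\alpha_0$. This assertion is false as stated (Proposition \ref{prop:false}). It is true for deterministic dampings, and for random ones having an exponential moment (Proposition \ref{prop:OU}). Theorem \ref{thm:main} includes a gradient estimate without any damping, which yields the bound for which the third assertion is used in \cite{DJP} (Corollary \ref{cor:eta}).

The paper is organized as follows. Section \ref{sec:prelim} collects the notation and a standard martingale inequality. Section \ref{sec:main} contains the proof of \eqref{eq:intro}, and Section \ref{sec:appl} two applications. Appendix \ref{app} treats the estimate involving $z_\alpha$; the other sections do not depend on it.

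\section{Notation and a preliminary result}\label{sec:prelim}

\subsection{Notation}
Let $A$ be the Dirichlet Laplacian on $\Lambda$, so that $Ae_k=-\alpha_ke_k$ with $\alpha_k=\pi^2k^2$ and $e_k(\xi)=\sqrt2\sin(k\pi\xi)$. We put $x_k=\langle x,e_k\rangle$, and we call $\pi_n$ the orthogonal projection onto $H_n=\operatorname{span}\{e_1,\dots,e_n\}$. The supremum norm on $\Lambda$ is $\|\cdot\|_\infty$. A function $y\in H_n$ vanishes at both endpoints, and therefore
\begin{equation}\label{eq:elem}
\|y\|\le\tfrac1\pi\|\px y\|,\qquad \|y\|_\infty\le\tfrac12\|\px y\|,\qquad \int_\Lambda y^2\px y\,\dd\xi=0 .
\end{equation}
We write $W_t=\sum_k\beta_k(t)e_k$, where the $\beta_k$ are independent real Brownian motions.

\subsection{The exponential martingale inequality}

\begin{lemma}\label{lem:mart}
Let $M$ be a continuous local martingale with $M_0=0$, and set $M^*=\sup_{t\le T}(M_t-\frac14\langle M\rangle_t)$. Then $\E\,e^{\lambda M^*}\le2$ for $\lambda\in[0,1/4]$.
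\end{lemma}

\begin{proof}
The process $\exp(\frac12M_t-\frac18\langle M\rangle_t)$ is a positive supermartingale starting from $1$. The maximal inequality gives $\P(M^*>r)\le e^{-r/2}$. Since $M^*\ge0$, we get $\E\,e^{\lambda M^*}\le\E\,e^{M^*/4}\le1+\frac14\int_0^\infty e^{-r/4}\dd r=2$.
\end{proof}

\section{Lyapunov function and exponential integrability of Burgers equation}\label{sec:main}

\subsection{Stochastic Burgers equation}
A mild solution of \eqref{eq:Burgers} is an adapted process $X=X^x$, with continuous paths in $H$, such that
\[
X_t=e^{tA}x+\frac12\int_0^te^{(t-s)A}\px(X_s^2)\,\dd s+\int_0^te^{(t-s)A}(-A)^\gamma\,\dd W_s .
\]
Taking the scalar product with $e_k$, we see that $X_{t,k}=\langle X_t,e_k\rangle$ satisfies
\begin{equation}\label{eq:modes}
\dd X_{t,k}=\Big(-\alpha_kX_{t,k}-\frac12\int_\Lambda X_t^2\,\px e_k\,\dd\xi\Big)\dd t+\alpha_k^\gamma\,\dd\beta_k(t).
\end{equation}

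\subsection{The Lyapunov function}
Fix an integer $m$ and positive numbers $b_k$ such that
\[
(m-1)\big(\tfrac14-\gamma\big)\ge1,\qquad b_k=b_1k^{\gamma-3/4},\qquad \sum_{k\ge1}b_k^2=\frac1{16}.
\]
This is possible because $\gamma<1/4$. For $r\in\R$ define
\[
f_k(r)=(r^{2m}+b_k^{2m})^{1/m},\qquad \theta_k(r)=\Big(\frac{r^2}{f_k(r)}\Big)^{m-1}\in[0,1].
\]
The function $f_k$ is smooth, and $f_k'=2r^{2m-1}f_k^{1-m}$. When we differentiate again, the factor $f_k^{1-m}$ gives a nonpositive contribution. Hence
\begin{equation}\label{eq:f}
r^2\le f_k(r)\le r^2+b_k^2,\qquad f_k'(r)=2r\theta_k(r),\qquad f_k''(r)\le2(2m-1)\theta_k(r).
\end{equation}
From $f_k\ge r^2$ and $f_k\ge b_k^2$ we also have
\begin{equation}\label{eq:theta}
\frac{r^{2m}}{r^{2m}+b_k^{2m}}\le\theta_k(r)\le\Big(\frac{r^2}{b_k^2}\Big)^{m-1}.
\end{equation}
For $x\in H$ put
\[
y(x)=\sum_{k\ge1}x_k\theta_k(x_k)\,e_k,\qquad D(x)=\sum_{k\ge1}\alpha_kx_k^2\,\theta_k(x_k)\in[0,\infty].
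\]
By \eqref{eq:theta}, $|r|(1-\theta_k(r))\le|r|b_k^{2m}/(r^{2m}+b_k^{2m})\le b_k$. Together with $\theta_k^2\le\theta_k$, this gives
\begin{equation}\label{eq:y}
\|x-y(x)\|\le\tfrac14,\qquad \|\px y(x)\|^2\le D(x).
\end{equation}

We work with the finite sums $V_n(x)=\sum_{k\le n}f_k(x_k)$ and $D_n(x)=D(\pi_nx)$. By \eqref{eq:y} and \eqref{eq:elem}, $\|\pi_nx\|^2\le2\pi^{-2}D_n(x)+\frac18$, and so
\begin{equation}\label{eq:compare}
\|\pi_nx\|^2\le V_n(x)\le\|\pi_nx\|^2+\tfrac1{16}\le\tfrac14\big(D_n(x)+1\big).
\end{equation}
The It\^o formula in $\R^n$ and \eqref{eq:modes} yield
\begin{equation}\label{eq:ito}
\dd V_n(X_t)=\mathcal LV_n(X_t)\,\dd t+\dd M_t,
\end{equation}
where $M_t=\sum_{k\le n}\int_0^t\alpha_k^\gamma f_k'(X_{s,k})\,\dd\beta_k(s)$ and
\[
\mathcal LV_n(x)=-2D_n(x)-\int_\Lambda x^2\,\px y(\pi_nx)\,\dd\xi+\frac12\sum_{k\le n}\alpha_k^{2\gamma}f_k''(x_k).
\]
Since $\alpha_k^{2\gamma}\le\alpha_k^{1/2}\le\alpha_k/2$, we have
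\begin{equation}\label{eq:qv}
\dd\langle M\rangle_t\le2D_n(X_t)\,\dd t .
\end{equation}
Everything will follow from the next deterministic inequality.

\begin{lemma}\label{lem:drift}
There is a constant $C_0$, depending only on $\gamma$, such that
\[
\mathcal LV_n(x)\le C_0-D_n(x)
\]
for all $n\ge1$ and all $x\in H$ with $\|x-\pi_nx\|\le1/4$.
\end{lemma}

\begin{proof}
Write $D_n=D_n(x)$ and $S=\sum_{k\le n}\alpha_k^{2\gamma}\theta_k(x_k)$.

{\it Step 1: the It\^o correction.} By \eqref{eq:f}, the last term of $\mathcal LV_n(x)$ is at most $(2m-1)S$. For every $r\in\R$,
\[
2m\alpha_k^{2\gamma}\theta_k(r)\le\tfrac14\alpha_kr^2\theta_k(r)+c_k,\qquad
c_k:=2m\alpha_k^{2\gamma}\Big(\frac{8m\alpha_k^{2\gamma-1}}{b_k^2}\Big)^{m-1}.
\]
Indeed, if $r^2\ge8m\alpha_k^{2\gamma-1}$ the first term on the right suffices, and otherwise the second one does, by \eqref{eq:theta}. Now $c_k$ is a constant times $k^{4\gamma-2(m-1)(1/4-\gamma)}\le k^{4\gamma-2}$. Thus $C_0:=\sum_kc_k$ is finite, and
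\begin{equation}\label{eq:S}
2mS\le\tfrac14D_n+C_0 .
\end{equation}

{\it Step 2: the nonlinear term.} Let $y=y(\pi_nx)$ and $w=x-y$. By \eqref{eq:y} and the hypothesis, $\|w\|\le1/2$ and $\|\px y\|^2\le D_n$. Moreover,
\[
\|\px y\|_\infty\le\sum_{k\le n}\sqrt{2\alpha_k}\,|x_k|\,\theta_k(x_k)\le\sum_{k\le n}(\alpha_kx_k^2+1)\theta_k(x_k)\le D_n+S .
\]
We expand $x^2=y^2+2wy+w^2$ and use \eqref{eq:elem}:
\[
\Big|\int_\Lambda x^2\px y\,\dd\xi\Big|\le2\|w\|\,\|y\|_\infty\|\px y\|+\|w\|^2\|\px y\|_\infty\le\tfrac34D_n+\tfrac14S .
\]
Hence $\mathcal LV_n(x)\le-\frac54D_n+2mS$, and \eqref{eq:S} concludes the proof.
\end{proof}

\subsection{Exponential estimates on $X^x_t$}

\begin{theorem}\label{thm:main}
Let $\gamma\in[0,1/4)$. There is a constant $C_\gamma$ such that, for all $x\in H$, $T>0$ and $\lambda\in[0,1/4]$, the solution of \eqref{eq:Burgers} satisfies
\begin{align}
\E\Big[\exp\Big(\lambda\sup_{t\in[0,T]}\|X^x_t\|^2\Big)\Big]&\le\exp\big(\lambda\|x\|^2+C_\gamma(1+T)\big),\label{eq:sup}\\
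\E\big[\exp\big(\lambda\|X^x_T\|^2\big)\big]&\le\exp\big(\lambda e^{-T}\|x\|^2+C_\gamma\big),\label{eq:fixed}\\
\E\Big[\exp\Big(\frac\lambda2\int_0^TD(X^x_t)\,\dd t\Big)\Big]&\le\exp\big(\lambda\|x\|^2+C_\gamma(1+T)\big).\label{eq:diss}
\end{align}
\end{theorem}

\begin{proof}
The continuous functions $t\mapsto\|X_t-\pi_nX_t\|$ decrease to $0$. By Dini's theorem, the events
\[
\Omega_n=\Big\{\sup_{t\le T}\|X_t-\pi_nX_t\|\le\tfrac14\Big\}
\]
increase to an event of probability one. On $\Omega_n$, Lemma \ref{lem:drift} and \eqref{eq:compare}--\eqref{eq:qv} give, for all $t\le T$,
\[
\|\pi_nX_t\|^2+\frac12\int_0^tD_n(X_s)\,\dd s\le\|x\|^2+\tfrac1{16}+C_0T+M_t-\tfrac14\langle M\rangle_t .
\]
Call $Z_n$ the supremum of the left-hand side over $t\le T$. By Lemma \ref{lem:mart},
\[
\E\big[1_{\Omega_n}e^{\lambda Z_n}\big]\le2\exp\big(\lambda(\|x\|^2+\tfrac1{16}+C_0T)\big).
\]
Monotone convergence as $n\to\infty$ proves \eqref{eq:sup} and \eqref{eq:diss}.

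For \eqref{eq:fixed}, set $N_t=\int_0^te^{s-T}\dd M_s$. From \eqref{eq:ito},
\[
V_n(X_T)=e^{-T}V_n(x)+\int_0^Te^{s-T}(V_n+\mathcal LV_n)(X_s)\,\dd s+N_T .
\]
On $\Omega_n$ we have $(V_n+\mathcal LV_n)(X_s)\le C_0+\frac14-\frac34D_n(X_s)$, by \eqref{eq:compare} and Lemma \ref{lem:drift}. By \eqref{eq:qv}, $\frac14\langle N\rangle_T\le\frac12\int_0^Te^{s-T}D_n(X_s)\,\dd s$. Therefore
\[
\|\pi_nX_T\|^2\le e^{-T}\|x\|^2+C_0+1+N^*\qquad\text{on }\Omega_n,
\]
and we conclude again by Lemma \ref{lem:mart} and monotone convergence.
\end{proof}

In view of \eqref{eq:y}, inequality \eqref{eq:diss} is an exponential bound on $\int_0^T\|\px Y_t\|^2\dd t$ for the adapted process $Y_t=y(X_t)$, which stays within distance $1/4$ of $X_t$.

\begin{remark}\label{rem:galerkin}
Let $X^n$ be the Galerkin approximation, that is, the $H_n$-valued process which starts from $\pi_nx$ and solves \eqref{eq:modes} for $k\le n$. Theorem \ref{thm:main} holds for $X^n$ with the same constant: in the proof $\Omega_n=\Omega$, and no limit is needed. It also holds if the nonlinear term is removed from the equation, since Step 2 of Lemma \ref{lem:drift} bounds that term in absolute value.
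\end{remark}

\section{Further applications}\label{sec:appl}

\subsection{Exponential integrability of the invariant measure}
We first recover \cite[Theorem 4.1]{DJP}, with an explicit exponent.

\begin{corollary}
Every invariant probability measure $\nu$ of \eqref{eq:Burgers} satisfies $\int_He^{\|x\|^2/4}\nu(\dd x)\le e^{C_\gamma}$.
\end{corollary}

\begin{proof}
For $R>0$, invariance and \eqref{eq:fixed} give
\[
\int_HR\wedge e^{\|x\|^2/4}\,\nu(\dd x)\le\int_HR\wedge\exp\big(\tfrac14e^{-T}\|x\|^2+C_\gamma\big)\,\nu(\dd x).
\]
Let $T\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{The derivative with respect to the initial condition}
The derivative $\eta_t$ of $X^n_t$ in the direction $h\in H_n$ solves $\frac{\dd}{\dd t}\eta_t=A\eta_t+\pi_n\px(X^n_t\eta_t)$, $\eta_0=h$. The following bound is \cite[Lemma 4.6]{DJP}. It is the step through which the gradient estimate enters the proof of the Lipschitz regularization theorem of that paper.

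\begin{corollary}\label{cor:eta}
For every $\eps>0$ there is $C=C(\eps,\gamma,T)$ such that, for all $n$, $x$ and $h$,
\[
\E\sup_{t\le T}\Big(\|\eta_t\|^2+\int_0^t\|\px\eta_s\|^2\dd s\Big)\le Ce^{\eps\|x\|^2}\|h\|^2 .
\]
\end{corollary}

\begin{proof}
We may assume $\eps\le1/4$. Put $y=y(X^n_t)$, $w=X^n_t-y$ and $D=D(X^n_t)$. By \eqref{eq:elem}, \eqref{eq:y} and the inequality $\|\eta\|_\infty^2\le\|\eta\|\|\px\eta\|$,
\begin{align*}
\frac12\frac{\dd}{\dd t}\|\eta\|^2+\|\px\eta\|^2&=\frac12\int_\Lambda\eta^2\px y\,\dd\xi-\int_\Lambda w\,\eta\,\px\eta\,\dd\xi\\
&\le\tfrac12D^{1/2}\|\eta\|^{3/2}\|\px\eta\|^{1/2}+\tfrac18\|\px\eta\|^2 .
\end{align*}
Young's inequality gives
\[
\frac{\dd}{\dd t}\|\eta\|^2+\|\px\eta\|^2\le D^{2/3}\|\eta\|^2\le\big(\tfrac\eps2D+C_\eps\big)\|\eta\|^2 .
\]
Now apply the Gronwall lemma, and then \eqref{eq:diss} for $X^n$ with $\lambda=\eps$.
\end{proof}

\appendix

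\section{The gradient estimate with a damped Ornstein-Uhlenbeck process}\label{app}

For $\alpha\ge0$ let
\[
z_\alpha(t)=\int_0^te^{(t-s)(A-\alpha)}(-A)^\gamma\dd W_s,\qquad
J_n(\alpha)=\int_0^T\big\|\px\big(X^n_t-\pi_nz_\alpha(t)\big)\big\|^2\dd t .
\]
The third assertion of \cite[Theorem 3.12]{DJP} is that, for small $\lambda>0$,
\begin{equation}\label{eq:third}
\sup_n\E\,e^{\lambda J_n(\alpha)}\le\exp(c\lambda\|x\|^2+C)
\end{equation}
when $\alpha$ is one of the random variables $\alpha_0$ described in Section \ref{app:false}.

The operator $R_ag(t)=\int_0^te^{-a(t-s)}g(s)\,\dd s$ has norm at most $1/a$ on $L^2(0,T)$. Subtracting the equations for the $k$-th modes of $z_0$ and $z_\alpha$, we find
\begin{equation}\label{eq:u}
u_{\alpha,k}:=z_{0,k}-z_{\alpha,k}=\alpha R_{\alpha_k+\alpha}\,z_{0,k}.
\end{equation}
This formula defines $\pi_nz_\alpha$ pathwise and continuously in $\alpha$, so $\alpha$ may be random. We set $G_k(\alpha)=\alpha_k\int_0^Tu_{\alpha,k}^2\,\dd t$. By the triangle inequality,
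\begin{equation}\label{eq:triangle}
J_n(\alpha)\le2J_n(0)+2\sum_{k\le n}G_k(\alpha),\qquad \sum_{k\le n}G_k(\alpha)\le2J_n(0)+2J_n(\alpha).
\end{equation}

\subsection{A corrected statement}

\begin{proposition}\label{prop:OU}
There are $\lambda_0,C>0$, depending only on $\gamma$ and $T$, such that for every random variable $\alpha\ge0$, every $x\in H$ and every $\lambda\in[0,\lambda_0]$,
\[
\sup_n\E\,e^{\lambda J_n(\alpha)}\le\exp\big(74\lambda\|x\|^2+C\big)\big(\E\,e^{\lambda T\alpha/2}\big)^{1/4}.
\]
In particular, \eqref{eq:third} holds for small $\lambda$ whenever $\alpha$ has an exponential moment.
\end{proposition}

\begin{proof}
Write $X=X^n$, $z=\pi_nz_0$ and $v=X-z$. Let $\psi_k(r)$ be the point of $[-2b_k,2b_k]$ closest to $r$, and put
\[
\phi=\sum_{k\le n}\psi_k(v_k)e_k,\qquad \Psi(v)=\sum_{k\le n}\int_0^{v_k}\psi_k(r)\,\dd r
\]
(the summands of $\Psi$ are Huber's loss functions). Then $\|\phi\|\le\frac12$ and $0\le\Psi(v)\le\frac12\|v\|^2$. If $|v_k|>2b_k$, then $r=\max(|X_k|,|z_k|)$ exceeds $b_k$. In that case $\theta_k(r)\ge\frac12$ by \eqref{eq:theta}, and $v_k^2\le8r^2\theta_k(r)$. It follows that
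\begin{equation}\label{eq:phi}
\|\px\phi\|^2\le\|\px v\|^2\le\|\px\phi\|^2+8D(X)+8D(z).
\end{equation}
Since $\frac{\dd}{\dd t}v=Av+\frac12\pi_n\px(X^2)$ and $r\psi_k(r)\ge\psi_k(r)^2$,
\[
\frac{\dd}{\dd t}\Psi(v)+\|\px\phi\|^2\le\frac12\Big|\int_\Lambda X^2\px\phi\,\dd\xi\Big| .
\]
With $y=y(X)$ we have $X^2=y^2+(X-y)(z+v+y)$. We integrate by parts in the term containing $y^2$. By \eqref{eq:elem} and \eqref{eq:y}, the right-hand side is then at most
\[
\tfrac14D(X)+\tfrac18\big(\|z\|_\infty+\tfrac12\|\px v\|+\tfrac12D(X)^{1/2}\big)\|\px v\|\le\tfrac12\|\px v\|^2+D(X)+\|z\|_\infty^2 .
\]
Using \eqref{eq:phi} and integrating in time, we obtain
\[
J_n(0)\le\|x\|^2+\int_0^T\big(18D(X)+16D(z)+2\|z\|_\infty^2\big)\dd t .
\]
Next, \eqref{eq:u} gives $G_k(\alpha)\le\min(\alpha,\alpha_k)\int_0^Tz_k^2\,\dd t$ for $k\le n$, and $z_k^2\le b_k^2+2z_k^2\theta_k(z_k)$. Hence $\sum_{k\le n}G_k(\alpha)\le T\alpha/16+2\int_0^TD(z)\,\dd t$. By \eqref{eq:triangle},
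\begin{equation}\label{eq:J}
J_n(\alpha)\le2\|x\|^2+\int_0^T\big(36D(X)+36D(z)+4\|z\|_\infty^2\big)\dd t+\frac{T\alpha}8 .
\end{equation}

It remains to control $\|z\|_\infty$. For $0<\rho<\frac12-2\gamma$, summation over the modes gives
\[
\E|z_0(t,\xi)-z_0(s,\zeta)|^2\le C\big(|t-s|+|\xi-\zeta|^2\big)^\rho .
\]
By the Kolmogorov test, $z_0$ is a centered Gaussian variable in $C([0,T]\times\bar\Lambda)$; cf.\ \cite[Section 5.5]{DPZ}. Fernique's theorem \cite[Chapter 2]{DPZ} gives $\E\exp(c\sup_{t\le T}\|z_0(t)\|_\infty^2)<\infty$ for some $c>0$. Since $z=\E[z_0\,|\,\beta_1,\dots,\beta_n]$, Jensen's inequality gives the same bound for $z$, uniformly in $n$.

We now exponentiate \eqref{eq:J} and apply H\"older's inequality with four equal exponents. The factors containing $D(X)$ and $D(z)$ are bounded by \eqref{eq:diss} and Remark \ref{rem:galerkin}, with $288\lambda$ in place of $\lambda$. The claim follows if $288\lambda_0\le\frac14$ and $16T\lambda_0\le c$.
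\end{proof}

\subsection{Failure of the original statement}\label{app:false}
The dampings allowed in \cite[Corollary 3.11 and Theorem 3.12]{DJP} satisfy $\alpha_0\ge cK^q$. Here $c>0$, $q=(\frac14-\eps_1-\gamma)^{-1}>4$ with $0<\eps_1<\frac14-\gamma$, and $K$ is a random variable such that
\[
\|z_\alpha(t)\|_{L^4(\Lambda)}\le c_T\,\alpha^{-1/q}K,\qquad\alpha\ge1,\quad t\in[0,T].
\]
Taking $\alpha=1$ and $t=T$, we get $c_TK\ge|\ell|$, where $\ell=\langle z_1(T),e_1\rangle$. The variable $\ell$ is a nondegenerate centered Gaussian which depends only on $\beta_1$. So the next result applies to every such $\alpha_0$.

\begin{proposition}\label{prop:false}
Suppose that $\alpha\ge c|\ell|^q$ for some $c>0$ and $q>4$. Then $\sup_n\E\,e^{\lambda J_n(\alpha)}=\infty$ for all $\lambda>0$ and $x\in H$.
\end{proposition}

\begin{proof}
By \eqref{eq:triangle}, the Cauchy-Schwarz inequality and Proposition \ref{prop:OU} applied to $J_n(0)$, it is enough to show that $\E\exp(\lambda\sum_{k\le n}G_k(\alpha))\to\infty$ for every $\lambda>0$.

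First, each $G_k$ is nondecreasing. Indeed, for $0<a\le a'$ the resolvent identity gives
\[
u_{a,k}=\frac a{a'}\big(I+(a'-a)R_{\alpha_k+a}\big)u_{a',k},
\]
and the operator on the right has norm at most $1$ on $L^2(0,T)$.

Let $\Gamma_n=\sum_{k=2}^nG_k(n)$, which is independent of $\ell$. If $2/T\le\alpha_k\le n$ and $t\ge T/2$, then
\[
\alpha_k\,\E\,u_{n,k}(t)^2=\alpha_k^{1+2\gamma}\int_0^te^{-2\alpha_ks}(1-e^{-ns})^2\dd s\ge\int_0^1e^{-2s}(1-e^{-s})^2\dd s .
\]
Counting these modes, we find $c_1>0$ such that $\E\,\Gamma_n\ge2c_1\sqrt n$ for large $n$. As $\Gamma_n$ is the squared norm of a centered Gaussian vector in a Hilbert space, $\E\,\Gamma_n^2\le3(\E\,\Gamma_n)^2$. The Paley-Zygmund inequality then gives $\P(\Gamma_n\ge c_1\sqrt n)\ge1/12$.

On the event $\{c|\ell|^q\ge n\}$ we have $\sum_{k\le n}G_k(\alpha)\ge\Gamma_n$. By independence, there is $c_2>0$ such that for large $n$
\[
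\E\exp\Big(\lambda\sum_{k\le n}G_k(\alpha)\Big)\ge\frac{e^{\lambda c_1\sqrt n}}{12}\,\P\big(c|\ell|^q\ge n\big)\ge\frac1{12}\exp\big(\lambda c_1\sqrt n-c_2n^{2/q}\big).
\]
This tends to infinity because $2/q<1/2$.
\end{proof}

\begin{remark}
The variational argument of \cite{DJP} does not extend to \eqref{eq:third} because $\alpha_0$ is itself a functional of the noise, and is therefore also shifted in the Bou\'e-Dupuis formula. The functionals in \eqref{eq:intro} do not contain $\alpha_0$, so this difficulty does not concern them.
\end{remark}

\end{document}
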